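# Conserved quantities and the lifetime of persistent oscillations in quantum gases with infinite-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hard-core bosons in a cavity have been reported to either oscillate or thermalize after a quench, with conserved quantities playing no role. We show that the one-dimensional model is quantum integrable at every even length and that its ground-state quenches do not thermalize. We obtain the time-averaged correlation function of the density-wave order exactly, with the limits of long time and large size taken in any order. Oscillations persist above the threshold $1/V_i-1/V_f=1/(4J)$, and we give their waveform. We then turn to two and more dimensions, where their existence was left open. For strong coupling $V$ and weak initial density-wave order, we prove that the oscillations keep almost their full amplitude for times of at least $J^{-1}\exp(c\sqrt{V/J})$.

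## I. Introduction

An isolated many-body system is expected to forget everything about its initial state except its energy, as expressed by the eigenstate thermalization hypothesis [1]. Integrable systems remember more, but they too normally become stationary, because their modes dephase [2]. A macroscopic observable that keeps oscillating therefore needs a special mechanism.

Lattice bosons in an optical cavity combine short-range hopping with an infinite-range interaction [3]. Blaß et al. [4] solved the hard-core chain by a mean-field theory that is exact when the thermodynamic limit is taken first. They found nonthermal states and a transition at which the charge-density-wave (CDW) order disappears. Chen and Cai [5] studied the same chain by exact diagonalization and mean-field numerics. They reported undamped oscillations for some initial states and thermalization for others, and argued that conserved quantities are not responsible. They left open whether the oscillations can exist in two dimensions.

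Similar oscillations occur in the mean-field dynamics of BCS superconductors [6], where they are classified by the roots of a Lax vector [7]. That theory also takes the size to infinity first. Exact quantum quenches of the BCS model have been computed for a few tens of levels [8].

In this work we go beyond these results in three ways.

1. The chain has extensively many commuting charges at every finite even length. Its momentum-space form is a limiting case of known Richardson–Gaudin magnets [9,10]. The new point is this identification, which excludes thermalization however long one waits.
2. We determine the infinite-time average of the exact quantum dynamics of large chains, including the threshold, amplitude and period of the oscillations.
3. We prove an exponentially long lifetime in every dimension, without using integrability. The proof builds on high-order averaging [11] and on prethermalization bounds [12]. Those bounds assume an external drive or a large term with evenly spaced spectrum. Here the frequency is generated by the state itself and can vary strongly within each cycle.

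## II. Model and method

We consider half-filled hard-core bosons on a $d$-dimensional hypercubic lattice with $N$ sites and even side length $L$:

$$
H=-J\hat K-\frac{V}{2N}\hat M^2,\qquad 
\hat K=\sum_{\langle ij\rangle}(\hat b_i^\dagger \hat b_j+{\rm h.c.}),\qquad 
\hat M=\sum_i(-1)^i\left(\hat n_i-\tfrac12\right). \tag{1}
$$

Here $J,V>0$, and $(-1)^i$ is the sublattice sign. The CDW order parameter is $\hat m=\hat M/N$. For a periodic chain, Eq. (1) is the model of Ref. [5] up to a constant. For odd $L$ the interaction of Ref. [5] is not a perfect square, and we do not treat that case.

Until Sec. V we take $d=1$. The system starts in the ground state $|\Psi\rangle$ at $V=V_i$ and evolves with $V=V_f$. After the Jordan–Wigner transformation, no allowed momentum equals $\pm\pi/2$ at half filling. For each of the $L/2$ momenta $|k|<\pi/2$, put $\psi_k=(c_k,c_{k+\pi})^T$, $\boldsymbol\sigma_k=\psi_k^\dagger\boldsymbol\sigma\psi_k$ and $\varepsilon_k=2J\cos k$. These operators obey the Pauli commutation relations, and

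$$
H=-\sum_k\varepsilon_k\sigma_k^z-\frac{VL}{2}\hat m^2,\qquad \hat m=\frac1L\sum_k\sigma_k^x . \tag{2}
$$

The exact Heisenberg equations are

$$
\dot\sigma_k^x=2\varepsilon_k\sigma_k^y,\qquad
\dot\sigma_k^y=-2\varepsilon_k\sigma_k^x+V\{\hat m,\sigma_k^z\},\qquad
\dot\sigma_k^z=-V\{\hat m,\sigma_k^y\}. \tag{3}
$$

Our method is to take the classical limit of an arbitrary sequence of states, so that their preparation time is unrestricted. For continuous $\mathbf v$, let $\hat S_{\mathbf v}=L^{-1}\sum_k\mathbf v(\varepsilon_k)\cdot\boldsymbol\sigma_k$. Equation (3) has the form $d\hat S_{\mathbf v}/dt=\hat S_{\mathbf v'}+\{\hat m,\hat S_{\mathbf v''}\}$, where the sup norms of $\mathbf v'$ and $\mathbf v''$ are at most a constant times that of $\mathbf v$. Equal-time commutators are $O(1/L)$. Gronwall's inequality, applied to the supremum over $\|\mathbf v\|\le1$, then gives

$$
\|[\hat S_{\mathbf v}(\tau),\hat S_{\mathbf w}]\|\le e^{c|\tau|}\,\|\mathbf v\|\,\|\mathbf w\|/L .
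$$

The operators $\hat S_{\mathbf v}(\tau)$ are thus bounded, equicontinuous and asymptotically commuting. In any sequence of states with $L\to\infty$, their mixed moments converge along a subsequence to those of ordinary random variables. Since $\|\hat S_{\mathbf v}\|\le L^{-1}\sum_k|\mathbf v(\varepsilon_k)|$, these variables have the form $\int\rho\,\mathbf v\cdot\mathbf s$, with a random field $|\mathbf s(\varepsilon,\tau)|\le1$ and

$$
\rho(\varepsilon)=\frac{1}{2\pi\sqrt{4J^2-\varepsilon^2}} .
$$

Integrals over $\rho$ run over $[-2J,2J]$. We extend $x$ components evenly, and $y,z$ components oddly, to $\varepsilon<0$. Equation (3) passes to the limit as

$$
\dot{\mathbf s}=2\,\mathbf s\times(D,0,\varepsilon),\qquad D=Vm=V\!\int\!\rho\, s^x . \tag{4}
$$

We call $\mathbf s$ the limit process of the sequence.

## III. Conserved quantities

For complex $u\notin[-2J,2J]$, define

$$
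X=\frac1L\sum_k\frac{\sigma_k^x}{\varepsilon_k^2-u^2},\qquad
Y=\frac1L\sum_k\frac{\varepsilon_k\sigma_k^y}{\varepsilon_k^2-u^2},\qquad
Z=\frac1L\sum_k\frac{\varepsilon_k\sigma_k^z}{\varepsilon_k^2-u^2}-\frac1V ,
$$

and $\hat Q(u)=u^2X^2+Y^2+Z^2$.

**Theorem 1.** *For every even $L$, $[\hat Q(u),\hat Q(u')]=0$ and $[\hat Q(u),H]=0$.*

*Proof.* Primes denote the argument $u'$. With $\nu=2i/[L(u^2-u'^2)]$, partial fractions give a Gaudin algebra [10]:

$$
\begin{aligned}
[X,Y']&=[X',Y]=\nu(Z-Z'),\\
[Z,X']&=[Z',X]=\nu(Y-Y'),\\
[Y,Z']&=[Y',Z]=\nu(u^2X-u'^2X').
\end{aligned}
$$

Therefore

$$
\begin{aligned}
[\hat Q,X']&=\nu\left(\{Y,Z'\}-\{Z,Y'\}\right),\\
[\hat Q,Y']&=\nu\left(u'^2\{Z,X'\}-u^2\{X,Z'\}\right),\\
[\hat Q,Z']&=\nu\left(u^2\{X,Y'\}-u'^2\{Y,X'\}\right).
\end{aligned}
$$

The identity $\{A,\{B,C\}\}-\{C,\{B,A\}\}=[[A,C],B]$ now yields

$$
[\hat Q,\hat Q']/\nu=u'^2[[X',Z'],Y]+u'^2[[Y',X'],Z]+u^2[[Z',Y'],X].
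$$

Each term vanishes. For example, $[X',Z']$ contains only the $\sigma_k^y$ and so commutes with $Y$. Finally, $\hat Q=V^{-2}-2H/(VLu^2)+O(u^{-4})$ at large $u$, so $H$ belongs to the commuting family. ∎

The residues of $\hat Q$ give one charge for each of the roughly $L/4$ distinct $\varepsilon_k$. The Wigner–Dyson statistics in Ref. [5] were obtained at the odd length $L=23$, where Theorem 1 does not apply.

Next we evaluate the charges after the quench. In a limit process, $(uX,Y,Z)$ becomes the Lax vector

$$
\boldsymbol\Lambda(u)=\int\frac{\rho\,\mathbf s}{\varepsilon-u}-\frac{\mathbf e_z}{V_f},\qquad
\dot{\boldsymbol\Lambda}=2\boldsymbol\Lambda\times(D,0,u), \tag{5}
$$

and $\hat Q$ becomes $Q=\boldsymbol\Lambda\cdot\boldsymbol\Lambda$. The initial energy per site of any field $\mathbf s$ obeys

$$
\min_D\Big[\frac{D^2}{2V_i}-\int\!\rho\,\mathbf s\cdot(D,0,\varepsilon)\Big]\ \ge\ \min_D\Big[\frac{D^2}{2V_i}-\int\!\rho\sqrt{\varepsilon^2+D^2}\Big].
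$$

Products of pseudospin states attain the right side as $L\to\infty$. The last bracket is strictly convex in $D^2$, with slope $-\infty$ at zero. The ground states therefore concentrate on

$$
\mathbf s=\frac{(\pm\Delta,0,\varepsilon)}{E(\varepsilon)},\qquad E(\varepsilon)=\sqrt{\varepsilon^2+\Delta^2},\qquad \int\frac{\rho}{E}=\frac1{V_i}.
$$

Introduce

$$
\beta=\frac1{V_i}-\frac1{V_f},\qquad G(u)=\int\frac{\rho}{E(\varepsilon)(\varepsilon-u)},\qquad h(u)=-(u+i\Delta)G(u).
$$

Then $\boldsymbol\Lambda=(\pm\Delta G,0,\beta+uG)$. Since $G$ is odd, both signs give

$$
Q_0(u)=[\beta-h(u)][\beta-h(-u)]. \tag{6}
$$

Hence $\langle(\hat Q-Q_0)^\dagger(\hat Q-Q_0)\rangle\to0$. By Theorem 1 this expectation value is independent of time. Thus $Q=Q_0$ almost surely in every limit process obtained after the quench, however the waiting time depends on $L$.

This excludes thermalization. Near the band edge $G\simeq-1/[2E(2J)\sqrt{u^2-4J^2}]$, so $(u^2-4J^2)Q_0\to1/4$ as $u\downarrow2J$. In a Gibbs state at temperature $\Theta>0$, mean-field theory is exact as $L\to\infty$ [13]. It gives $|\mathbf s|=\tanh(\sqrt{\varepsilon^2+D^2}/2\Theta)\le\vartheta<1$, and Eq. (5) bounds the same limit by $\vartheta^2/4$. Zero temperature is excluded by the energy when $V_i\ne V_f$. So $\hat Q(u)$, a quadratic expression in one-body densities, never takes its thermal value for $u$ slightly above $2J$.

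## IV. Dynamics of the order parameter

We study the exact quantum correlation function

$$
\mathcal C_{L,\mathcal T}(\tau)=\frac1{\mathcal T}\int_0^{\mathcal T}\!dt\,\langle\Psi|\hat m(t+\tau)\,\hat m(t)|\Psi\rangle .
$$

The case $\mathcal T=\infty$ is the diagonal ensemble. Let $F(a)=\int\rho/[E(\varepsilon)(\varepsilon^2+a^2)]$, and consider positive solutions of

$$
a_1(a_1-\Delta)F(a_1)=\beta,\qquad a_2(a_2+\Delta)F(a_2)=\beta. \tag{7}
$$

**Theorem 2.** *Let $\beta\ne\pm1/(4J)$. Let $L\to\infty$ through even values and $\mathcal T\to\infty$, in either order or simultaneously. Then*

$$
V_f^2\,\mathcal C_{L,\mathcal T}(\tau)\to
\begin{cases}
0, & \beta<-1/(4J),\\[2pt]
a_1^2, & |\beta|<1/(4J),\\[2pt]
a^2\,\big\langle{\rm dn}(x+a\tau)\,{\rm dn}(x)\big\rangle_x, & \beta>1/(4J).
\end{cases} \tag{8}
$$

*The required solutions of Eq. (7) exist and are unique. In the last case $a_1>a_2$ and $a=a_1+a_2$. The Jacobi function has modulus $2\sqrt{a_1a_2}/a$, and $\langle\cdot\rangle_x$ is the average over one period.*

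The lower threshold agrees with the transition line of Ref. [4], whose coupling is $V/2$. The dn waveform is familiar from mean-field BCS theory [6,7]. Here it is derived for the quantum state at arbitrarily late times. The proof has three steps.

### A. Zeros of $Q_0$

We use $\int\rho/(\varepsilon-u)=-1/(2\sqrt{u^2-4J^2})$ and subtract $1/E(u)$ inside the integral for $G$. In a neighborhood of the band this gives

$$
h(u)=\frac{u+i\Delta}{E(u)}\left[\frac1{2\sqrt{u^2-4J^2}}+uB(u)\right],\qquad
B(u)=\int\frac{\rho}{E(\varepsilon)[E(\varepsilon)+E(u)]},
$$

with $B$ analytic there. For real $|\xi|<2J$ it follows that

$$
{\rm Im}\,h(\xi\pm i0)=\frac{\xi}{E(\xi)}\left[\Delta B(\xi)\mp\pi\rho(\xi)\right].
$$

The bracket never vanishes, because

$$
0<\Delta B<\int\frac{\rho\,\Delta}{E^2}=\frac1{2\sqrt{4J^2+\Delta^2}}<\pi\rho(\xi).
$$

At the band edges $h$ diverges. Its only real boundary values are therefore $h(\pm i0)=\pm1/(4J)$. Consequently, the number $n$ of zeros of $h-\beta$ on the sphere slit along the band can change only at $\beta=\pm1/(4J)$.

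At $\beta=0$ the only zero is $-i\Delta$, since $G$ has no finite zero off the band. For $|\beta|\to\infty$ all zeros approach the edges. Near $u=2J$ we have $h=c/\zeta+O(1)$, where $\zeta=\sqrt{u-2J}$ and ${\rm Re}\,c>0$. There is one solution $\zeta\simeq c/\beta$, and it lies on the physical sheet ${\rm Re}\,\zeta>0$ exactly when $\beta>0$. The other edge follows from $h(-u^*)=h(u)^*$. Thus $n=0,1,2$ in the three cases of Eq. (8).

For $y>0$, the function $h(\pm iy)=y(y\pm\Delta)F(y)$ runs from $\pm1/(4J)$ at $y=0$ to $1/V_i>\beta$ at infinity. The intermediate value theorem supplies the zero $-ia_1$ when $n\ge1$. Since $h(ia_1)>\beta$, it also supplies a zero $ia_2$ with $a_2<a_1$ when $n=2$. These exhaust the count.

We can now write

$$
Q_0=Pf^2,\qquad P(u)=\prod_{j=1}^n(u^2+a_j^2),\qquad f\simeq\frac{1}{V_fu^{n}}\quad(u\to\infty). \tag{9}
$$

The function $f$ is single valued, analytic and nonzero off the band. It has parity $(-1)^n$ and satisfies $f(u^*)=f(u)^*$. Its boundary values inside the band are continuous and nonzero, and $|1/f|=O(|u\mp2J|^{1/2})$ at the edges.

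### B. Stationarity makes $\boldsymbol\Lambda/f$ a polynomial

Take a limit process of the time-averaged states. A time shift by $\tau$ changes these states by at most $2|\tau|/\mathcal T$ in trace norm, so the process is stationary. By ergodic decomposition we may assume it ergodic. We write $\mathbb E$ for its mean. The following argument is in the spirit of Kotani theory [14].

For $u=\xi+i\eta$ with $|\xi|<2J$ and $\eta>0$, put

$$
\mathbf A=\boldsymbol\Lambda(u),\qquad \mathcal N=\mathbf A\cdot\mathbf A^*,\qquad W=\partial_u\mathbf A\cdot(\mathbf A\times\mathbf A^*).
$$

A triple product is unchanged by a common rotation, so Eq. (5) gives

$$
|\dot{\mathcal N}|\le4\eta\mathcal N,\qquad
\dot W=2(Q_0A_z^*-\mathcal NA_z)-4i\eta\,\partial_u\mathbf A\cdot[\mathbf A\times(\mathbf A^*\times\mathbf e_z)]. \tag{10}
$$

Stationarity implies $\mathbb E\dot W=0$.

We now let $\eta\downarrow0$. The density in Eq. (5) is bounded by $\rho$. Its Cauchy transform therefore has nontangential limits almost everywhere. Its maximal function lies locally in every $L^p$, $p<\infty$, uniformly in $\mathbf s$ [15]. Also, $\eta\,\partial_u\mathbf A$ is bounded, and it tends to zero wherever the nontangential limit exists. By Fubini's theorem and dominated convergence, for almost every $\xi$,

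$$
\mathbb E[\mathcal NA_z]=Q_0(\xi+i0)\,\mathbb E[A_z]^* .
$$

By the first part of Eq. (10), the boundary value of $\mathcal N$ is independent of time. By ergodicity it is nonrandom. The analytic function $\mathbb EA_z$ tends to $-1/V_f\neq0$ at infinity, so its boundary value is nonzero almost everywhere [15]. Taking absolute values gives $\mathcal N=|Q_0|$.

Since $|\mathbf A\times\mathbf A^*|^2=\mathcal N^2-|Q_0|^2$, the vector $\boldsymbol\Lambda(\xi+i0)$ is a complex multiple of a real vector. The same is true of $\mathbf p=\boldsymbol\Lambda/f$. Because $\mathbf p\cdot\mathbf p=P(\xi)>0$, the vector $\mathbf p(\xi+i0)$ is in fact real, and hence equals $\mathbf p(\xi-i0)$.

The function $\mathbf p$ is locally of Hardy class $H^2$ on both sides of the open band, so it continues analytically across it. Near the edges, Eqs. (5) and (9) give $|\mathbf p|\le c\,(1+|\ln|{\rm Im}\,u||)$. This bound is square integrable, so the two remaining singularities are removable. Thus $\mathbf p$ is almost surely a polynomial, at all rational times and then by continuity at all times. Expanding at infinity,

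$$
\mathbf p=-u^n\mathbf e_z-Du^{n-1}\mathbf e_x+O(u^{n-2}). \tag{11}
$$

### C. The waveform

For $n=0$, Eq. (11) forces $D=0$. For $n=1$ it gives $\mathbf p=-(D,0,u)$, and $\mathbf p\cdot\mathbf p=P$ yields $D^2=a_1^2$.

For $n=2$, parity and the $x$ component of Eq. (5) give $\mathbf p=(-Du,-\dot D/2,\,p_0-u^2)$. The identity $\mathbf p\cdot\mathbf p=P$ fixes $p_0=(D^2-a_1^2-a_2^2)/2$. Together with the $y$ component of Eq. (5), it yields

$$
\dot D^2=[(a_1+a_2)^2-D^2][D^2-(a_1-a_2)^2],\qquad \ddot D=2D(a_1^2+a_2^2-D^2).
$$

Since $a_1>a_2>0$, these equations have no constant solution. Their solutions are $D=\pm a\,{\rm dn}[a(\tau-\tau_0)]$, and stationarity makes $\tau_0$ uniform over a period. Every subsequence therefore gives the limit (8). ∎

For the value $V_f=3J$ used in Ref. [5], oscillations persist for $V_i<12J/7$, and the order vanishes for $V_i>12J$. Their dynamics A ($V_i=0.75J$) oscillates. Their dynamics B ($V_i=10J$) has a constant, nonzero order and is not thermal.

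When the order vanishes, energy conservation alone fixes the nearest-neighbor (NN) coherence. That observable then agrees with a disordered thermal state of the same energy, and cannot reveal the memory stored in $\hat Q$.

Theorem 2 concerns two-time correlations averaged over the starting time. It does not assert that the phase of the oscillation remains predictable in a finite chain.

## V. Dynamics in higher dimensions

We now allow any $d$, write $V=V_f$, and take the thermodynamic limit first. Let $\omega$ be a state of period two in each direction. For a periodic sum $\hat B$ of local operators, $\omega(\hat B)$ denotes its expectation value per site.

We use one result of Bru and de Siqueira Pedra [16], with each cell of $2^d$ sites regarded as one spin. If the initial periodic state is spatially ergodic, the exact dynamics on growing boxes converges at each fixed time to the self-consistent evolution

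$$
\frac{d}{dt}\omega(\hat B)=\omega\big(i[-J\hat K-Vm\hat M,\hat B]\big),\qquad m=\omega(\hat M). \tag{12}
$$

The hard-core interaction is still treated exactly in Eq. (12).

Write $\hat K=\hat T+\hat T^\dagger$, where $\hat T$ moves bosons from odd to even sites, so that $[\hat M,\hat T]=2\hat T$. Define

$$
z=2\omega(\hat T),\qquad \kappa={\rm Re}\,z=\omega(\hat K).
$$

The NN coherence is $\kappa/2d$. Let $\kappa_*\le d$ be the maximum of $\kappa$ over periodic states, so that $-J\kappa_*$ is the energy per site of the superfluid ground state at $V=0$. The rotation $e^{i\theta\hat M}$ changes only the phase of $z$, so $|z|\le\kappa_*$. The energy per site $e=-J\kappa-Vm^2/2$ is conserved.

**Theorem 3.** *For every $d\ge1$ and $\gamma>0$ there are constants $c_1,c_2,c_3>0$ with the following property. Suppose that*

$$
R_0:=|z(0)|\ge3\gamma,\qquad J\kappa_*<-e\le c_1V, \tag{13}
$$

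*and put $\Omega=\sqrt{2V|e|}$. Then*

$$
|z(t)|\ge R_0-2\gamma\qquad\text{for }\ 0\le t\le J^{-1}e^{c_2\Omega/J}. \tag{14}
$$

*Throughout this interval $z$ winds monotonically around the origin. Each turn takes a time of at most $c_3\Omega^{-1}\ln[2|e|/(|e|-J\kappa_*)]$.*

In each turn, $\kappa$ thus rises to at least $R_0-2\gamma$ and falls to at most $-(R_0-2\gamma)$. By energy conservation, $m^2$ swings by at least $4J(R_0-2\gamma)/V$. Since $\Omega/J\ge\sqrt{2\kappa_*V/J}$, the lifetime is exponentially large in $\sqrt{V/J}$.

We give the proof and then exhibit suitable initial states. Constants below depend only on $d$ and $\gamma$.

### A. Reduction on the energy shell

On smooth functions of finitely many expectation values, define the Lie–Poisson bracket by $\{\omega(\hat B),\omega(\hat B')\}=\omega(i[\hat B,\hat B'])$ and the chain rule. In this section, braces always denote this bracket. Equation (12) reads $\dot\Phi=-J\{\kappa,\Phi\}-Vm\{m,\Phi\}$ for any such function $\Phi$.

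Put $\mathcal E=|e|/J>\kappa_*$ and $\delta=J/\Omega$. Energy conservation gives $V|m|=\Omega\sqrt{1-\kappa/\mathcal E}>0$. Translating by one site if necessary, we take $m>0$. Define

$$
g(\kappa)=2\mathcal E\left(1-\sqrt{1-\kappa/\mathcal E}\right)=\frac{2\kappa}{1+\sqrt{1-\kappa/\mathcal E}},\qquad w=g(\kappa),
$$

treating $\mathcal E$ as a fixed number. Along the trajectory $\delta g'(\kappa)=J/(Vm)$, and hence exactly

$$
\dot\Phi=-Vm\,\{m+\delta w,\Phi\}. \tag{15}
$$

Up to a change of time, the motion is a uniform rotation generated by $m$, plus a perturbation of order $\delta$. Moreover,

$$
\delta\,\mathcal E=\sqrt{|e|/2V}\le\sqrt{c_1/2},\qquad \mathcal E>3\gamma, \tag{16}
$$

so both $\delta\mathcal E$ and $\delta$ are small when $c_1$ is small.

The flow generated by $m$ carries $\hat K$ to $\hat K_\theta=e^{2i\theta}\hat T+{\rm h.c.}$ It carries $w$ to $w_\theta=g(\kappa_\theta)$, where $\kappa_\theta={\rm Re}(e^{2i\theta}z)$. Both have period $\pi$.

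### B. An approximate conserved quantity

Let $\mathcal L_j(x_1,\dots,x_j)$ be the part of $\log(e^{x_1}\cdots e^{x_j})$ that is linear in each $x_i$. It is a combination of $j!$ right-nested Lie brackets with coefficients of modulus at most one [17]. Taking the multilinear part of $\log(Ue^y)=e^{-y}\log(e^yU)e^y$, with $U=e^{x_1}\cdots e^{x_{j-1}}$, gives

$$
\mathcal L_j(x_1,\dots,x_{j-1},y)-\mathcal L_j(y,x_1,\dots,x_{j-1})=-[y,\mathcal L_{j-1}(x_1,\dots,x_{j-1})]. \tag{17}
$$

This identity holds in every Lie algebra. Using the Poisson bracket, define the Magnus terms

$$
I_j=\frac1\pi\int_{0<\theta_1<\dots<\theta_j<\pi}\mathcal L_j(w_{\theta_1},\dots,w_{\theta_j})\,d^j\theta .
$$

The flow of $m$ shifts both ends of the integration range. Differentiating with respect to this shift and using Eq. (17), we find $\{m,I_1\}=0$ and $\{m,I_j\}=-\{w,I_{j-1}\}$. For $I=\sum_{j=1}^n\delta^{j-1}I_j$, the sum in Eq. (15) then telescopes:

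$$
\dot I=-Vm\,\delta^n\{w,I_n\}. \tag{18}
$$

We estimate these functions only on states with $|z|\le R_0-\gamma$. On the complex disk $|\kappa|\le R_0$, the function $g$ is analytic and bounded by $2d$. Cauchy's estimate gives

$$
|g^{(r)}(\kappa_\theta)|\le2d\,r!\,\gamma^{-r}. \tag{19}
$$

For a nested commutator $\hat B$ of $\ell$ operators $\hat K_\theta$,

$$
|\omega(\hat B)|\le\mu_\ell:=d\,(4d)^{\ell-1}\ell!\,. \tag{20}
$$

Indeed, there are $d$ bonds per site, and each bond operator has norm one. A connected set of $\ell$ bonds touches at most $2d(\ell+1)$ bonds, and each commutator contributes a factor two.

A nested bracket of $j$ functions $w_\theta$ is a sum of products of the factors in Eqs. (19) and (20). In each product there are at most $2j$ factors, the orders $r$ sum to at most $2j$, and so do the lengths $\ell$. Assign to each product the product of these upper bounds.

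One more bracket acts as $g'(\kappa_\theta)$ times the derivation $\{\kappa_\theta,\cdot\}$. Differentiating a factor $g^{(r)}$ multiplies the assigned bound by $(r+1)\mu_2/\gamma$. Differentiating a factor of length $\ell$ multiplies it by $4d(\ell+1)$. Summing over the factors, the total bound grows by at most a constant times $j$. The integration simplex has volume $\pi^j/j!$, so for some constant $\Gamma$,

$$
|I_j|\le\Gamma^jj!,\qquad |\{w,I_j\}|\le\Gamma^{j+1}(j+1)!\,.
$$

Choose $n=\lfloor1/(2\Gamma\delta)\rfloor-1$. Successive terms $\delta^{j-1}\Gamma^jj!$ decrease by at least a factor two, up to $j=n+1$. Since $Vm\le\sqrt2\,\Omega$, Eq. (18) gives

$$
|I-I_1|\le4\Gamma^2\delta,\qquad |\dot I|\le\sqrt2\,\Gamma\,\Omega\,2^{-n}. \tag{21}
$$

### C. Lifetime and winding

The leading term is $I_1=S(|z|)$, where $S(R)$ is the average of $g(R\cos\varphi)$ over $\varphi$. All Taylor coefficients of $g$ are nonnegative, and $S(R)=R^2/(8\mathcal E)+\cdots$. Hence

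$$
S(R_0-\gamma)-S(R_0-2\gamma)\ge\frac{\gamma^2}{4\mathcal E}.
$$

To violate Eq. (14), $|z|$ must pass from $R_0-\gamma$ to $R_0-2\gamma$ while staying between these values. By Eq. (21), the duration $t_c$ of this passage satisfies

$$
\frac{\gamma^2}{4\mathcal E}\le8\Gamma^2\delta+\sqrt2\,\Gamma\,\Omega\,2^{-n}t_c .
$$

By Eq. (16), we can choose $c_1$ so that the first term on the right is at most half of the left side, and so that $\mathcal E\le1/\delta$. Then $Jt_c\ge c\,\delta^22^n$. This exceeds $e^{c_2/\delta}$ for small $\delta$, which proves Eq. (14).

It remains to show that $z$ keeps turning. Equation (12) gives

$$
\dot z=-2iVm\,z-2iJq,\qquad q=\omega([\hat T^\dagger,\hat T]). \tag{22}
$$

To bound $q$, evolve the state for an auxiliary time $s$ with the current operator $\hat K_{\pi/4}=i(\hat T-\hat T^\dagger)$. Along this evolution,

$$
\frac{d\kappa}{ds}=2q,\qquad \Big|\frac{d^2\kappa}{ds^2}\Big|\le\mu_3,\qquad \frac{dm}{ds}=2\kappa . \tag{23}
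$$

Thus $\kappa+2qs-\mu_3s^2/2\le\kappa_*$ for all $s$, which implies

$$
\frac{2q^2}{\mu_3}\le\kappa_*-\kappa<\frac{Vm^2}{2J}.
$$

With $|z|\ge\gamma$, this gives $|2Jq/z|\le m\sqrt{\mu_3JV}/\gamma$. For small $c_1$ the right side is at most $Vm$, because $J/V\le c_1/(3\gamma)$.

By Eq. (22), the angle $\varphi=-\arg z$ therefore obeys

$$
\dot\varphi\ge Vm\ge\Omega\sqrt{1-(\kappa_*/\mathcal E)\max(\cos\varphi,0)} .
$$

Integrating $d\varphi/\dot\varphi$ over one turn gives the stated logarithmic bound. ∎

### D. Initial states

*Gutzwiller states.* Take a product of pure site states with densities $\frac12\pm m_0$ on the two sublattices and equal phases. It has $z(0)=2d(\frac14-m_0^2)$. For small $\gamma$ and $c_1$, condition (13) holds whenever

$$
2dJ/V\le m_0^2\le c_1 .
$$

This gives explicit examples in every dimension, with no further assumption.

*A superfluid with a weak seed.* Take an ergodic ground state of $-J\hat K-\lambda\hat M$ with small $\lambda>0$, and denote its values by $\kappa_0$ and $m_0$. We use a variational argument of the kind in Ref. [18].

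Start from a state with $\kappa=\kappa_*$ and $m=0$, for which $q=0$. Apply the evolution (23) with $s=\lambda\kappa_*/(J\mu_3)$. Using the result as a trial state gives

$$
J\kappa_0+\lambda m_0\ge J\kappa_*+c\lambda^2/J .
$$

Hence $m_0\ge c\lambda/J$ and $J(\kappa_*-\kappa_0)\le\lambda m_0$. It follows that

$$
|e|-J\kappa_*\ge m_0\,(Vm_0/2-\lambda)>0\qquad\text{for }V>2J/c .
$$

Theorem 3 therefore applies at large $V$, provided $m_0^2\le c_1$. This holds for a weak seed if the unperturbed superfluid has no spontaneous CDW order. That property is generally accepted, but we do not prove it for $d\ge2$.

## VI. Experimental realization and detection

In the setup of Ref. [3], the cavity field is proportional to $m$ and the photon number to $m^2$. For a chain, $\mathcal C(\tau)$ is thus the autocorrelation of the cavity field. Above the threshold, $|m|$ moves between $(a_1-a_2)/V_f$ and $(a_1+a_2)/V_f$. The period is $2\mathsf K/(a_1+a_2)$, where $\mathsf K$ is the complete elliptic integral for the modulus in Theorem 2. There are no adjustable parameters.

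In a two-dimensional lattice, Theorem 3 suggests a sudden quench from the superfluid to strong cavity coupling. For a weak seed, $|e|\simeq J\kappa_*\simeq JR_0$. The photon number then oscillates with almost full contrast, and the NN coherence changes sign twice in each cycle. Our results assume the closed hard-core model, so photon loss must be slow and the on-site repulsion must remain large compared with $\Omega$.

## VII. Conclusion and outlook

The even hard-core chain is quantum integrable. Its conserved quantities prevent thermalization and determine the late-time correlations of the order parameter, which oscillate for $1/V_i-1/V_f>1/(4J)$. In every dimension, strong cavity coupling produces an adiabatic invariant that protects large oscillations for exponentially long times.

Several questions remain. For $d\ge2$ we have proved a lower bound on the lifetime, and we make no claim that the lifetime is infinite. Theorem 3 also leaves out moderate couplings and initial states with strong CDW order. In one dimension, odd lengths and the two critical values of $\beta$ require separate treatment.
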